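\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\sspace}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\res}{\!\upharpoonright\!}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Strong consistency at every density]{P\'olya trees, tail-free priors, and strong consistency at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the posterior of a P\'olya tree is almost surely consistent in total variation at every density if and only if the prior is carried by densities. The parameters of the tree are arbitrary, and nothing is assumed of the true density. For symmetric trees the condition is Kraft's, $\sum_m 1/a_m<\infty$, and so it includes the canonical choice $a_m=m^2$. The equivalence also holds for independent splitting variables with arbitrary laws of full support, provided that their means stay away from $0$ and $1$. Both results come from a maximal inequality for sums of binomial posterior losses. Two counterexamples show that the equivalence does not extend to all tail-free priors. Finally, we show that the posterior squared Hellinger risk of the canonical tree is of exact order $1/\log n$ at every H\"older density.
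\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A posterior distribution is \emph{consistent} at $P_0$ if it concentrates around $P_0$ as more and more independent observations are drawn from $P_0$. Doob \cite{Doob} proved that consistency can fail only on a set of prior measure zero. His theorem does not say which set this is, and Freedman \cite{Freedman65} showed that for a countably infinite sample space it is typically comeager. One would therefore like to have priors which are consistent everywhere. Freedman \cite{Freedman63} and Fabius \cite{Fabius} found a large class of them. These are the \emph{tail-free} priors, which build a random distribution by splitting mass at random along a tree of partitions. Their best known members are the P\'olya trees (\cite{Ferguson}, \cite{Lavine}, \cite{MSW}).

The Freedman--Fabius theorem concerns the weak topology. For density estimation one needs consistency in total variation, and Barron, Schervish and Wasserman \cite{BSW} showed that this can fail when weak consistency holds. So the question is which tail-free priors are consistent in total variation, and at which densities.

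This question has had only partial answers, even for symmetric P\'olya trees. These have one parameter $a_m$ for each depth $m$. Kraft's condition $\sum_m 1/a_m<\infty$ ensures that the random distribution has a density \cite{Kraft}, and Lavine's choice $a_m=m^2$ has become the standard one. Consistency in total variation was proved for $a_m=8^m$ in \cite{BSW}, and for $a_m=m^{3+\delta}$ by Walker \cite{Walker}, in both cases at densities of finite entropy. In this paper we answer the question for all P\'olya trees and all densities, and also for a large class of priors whose splits are not Beta distributed. We first fix the setting.\footnote{For background on tail-free priors and their posteriors, see Chapter 3 of \cite{GvdV}.}

\emph{Sample space}. We work in Cantor space $\sspace=2^{\mathbb{N}}$. For a finite binary string $s$, let $[s]$ be the set of its infinite extensions, and write $s\prec x$ when $x$ is in $[s]$. If $Q$ is a probability measure on $\sspace$, we write $Q(s)$ for $Q([s])$. When $Q(s)>0$, we call $Q(s0)/Q(s)$ the \emph{split} of $Q$ at $s$. Every family of numbers in $[0,1]$ indexed by strings determines a measure with these splits. We write $\lambda$ for the measure whose splits are all $\frac12$. Other sample spaces, such as $[0,1]$ or $\mathbb{R}^d$, reduce to this one by coding a point by the cells which contain it in a nested sequence of binary partitions.

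\emph{Prior}. A prior $\Pi$ is the law of a random measure $P$ with random splits $V_s$. It is \emph{tail-free} if the vectors $(V_s)_{|s|=m}$ are independent for different $m$. We always suppose that each of these vectors has the whole cube $[0,1]^{2^m}$ as its support. The \emph{mean measure} $\mu=\E P$ then has splits $\mu_s=\E V_s$ in $(0,1)$. We say that $\Pi$ is a \emph{prior on densities} if $P\ll\mu$ almost surely.

\emph{Posterior}. Let $X_1,X_2,\ldots$ be independent with law $P_0$, and let $N_s$ be the number of $X_1,\ldots,X_n$ in $[s]$. We use the usual version $\Pi_n$ of the posterior, which is defined for every sample. Under it the levels are again independent, and the law of level $m$ is the prior law reweighted by $\prod_{|s|=m}V_s^{N_{s0}}(1-V_s)^{N_{s1}}$. We write $\E_n$ for expectation under $\Pi_n$, and $v_s$ for the splits of $P_0$.

\emph{Distances}. We write $\|P-Q\|$ for the total variation norm, which is the $L_1$ distance between densities. The Hellinger distance is given by $H^2(P,Q)=1-\int\sqrt{dP\,dQ}$, and $2H^2\leq\|P-Q\|\leq 2\sqrt2\,H$. For coins with biases $u,v$ it becomes
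\begin{equation*}
h^2(u,v)=1-\sqrt{uv}-\sqrt{(1-u)(1-v)}.
\end{equation*}

The priors which we study are the following:
\begin{defn}[Classes of priors]\label{defn:priors}
\text{}
\begin{enumerate}[leftmargin=*]
\item A \emph{splitting prior} is a tail-free prior under which all the $V_s$ are independent. We write $\pi_s$ for the law of $V_s$.
\item A splitting prior is \emph{balanced} if there is $\delta>0$ with $\delta\leq\mu_s\leq1-\delta$ for all $s$.
\item A \emph{P\'olya tree} is a splitting prior with $\pi_s=\Beta(a_s,b_s)$, for arbitrary $a_s,b_s>0$. It is \emph{symmetric with parameters $a_m$} if $a_s=b_s=a_m$ whenever $|s|=m-1$. It is \emph{canonical} if in addition $a_m=\kappa m^2$ for some $\kappa>0$.
\end{enumerate}
\end{defn}

\begin{defn}[Strong consistency]
The prior $\Pi$ is \emph{strongly consistent at $P_0$} if, for every $\epsilon>0$, one has $\Pi_n(\|P-P_0\|>\epsilon)\rightarrow0$ almost surely. Equivalently, the posterior risk $R_n:=\E_nH^2(P,P_0)$ tends to zero almost surely.
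\end{defn}

Let $\eta_s=\E\,h^2(V_s,\mu_s)$. This measures how much the prior varies at $s$. Our main theorem says that lack of a density is the only obstacle to consistency:

\begin{thm}[Strong consistency at every density]\label{thm:main}
Let $\Pi$ be a P\'olya tree or a balanced splitting prior. Then the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item\label{main:1} $\Pi$ is a prior on densities.
\item\label{main:2} $\sum_{s\prec x}\eta_s<\infty$ for $\mu$-almost every $x$.
\item\label{main:3} $\Pi$ is strongly consistent at every $P_0\ll\mu$.
\item\label{main:4} $\Pi$ is strongly consistent at $\mu$.
\end{enumerate}
When these hold, $\Pi$ is strongly consistent at an atomless $P_0$ if and only if $P_0\ll\mu$.
\end{thm}

The equivalence of (\ref{main:1}) and (\ref{main:2}) is a form of Kakutani's dichotomy \cite{Kakutani}. The substance of the theorem is that they imply (\ref{main:3}). For P\'olya trees the condition can be read off from the parameters:

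\begin{cor}\label{cor:polya}
A P\'olya tree is strongly consistent at every $P_0\ll\mu$ if and only if
\begin{equation*}
\sum_{s\prec x}\min\Big(\mu_s,\;1-\mu_s,\;\frac{1}{a_s+b_s+1}\Big)<\infty\quad\text{for $\mu$-almost every $x$.}
\end{equation*}
For a symmetric tree this is $\sum_m1/a_m<\infty$. In particular, every canonical P\'olya tree is strongly consistent at every density.
\end{cor}

For instance, a canonical tree built on the quantiles of a normal distribution is strongly consistent when the data are Cauchy, although the Kullback--Leibler divergence of the Cauchy from the normal is infinite. The corollary also covers trees whose cells are cut into several pieces with Dirichlet weights, since a Dirichlet vector can be generated by independent Beta splits.

The proof compares the posterior with the prior one node at a time. For $s$ with $P_0(s)>0$, put
\begin{equation}\label{eqn:loss}
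\ell_s(n)=\E_n\,h^2(V_s,v_s),\hspace{10mm}\rho_s=\eta_s+h^2(\mu_s,v_s).
\end{equation}
So $\ell_s(n)$ is the posterior loss at $s$, and $2\rho_s$ bounds the loss at $s$ before any data are seen. Each $\ell_s(n)$ tends to zero, and the difficulty is to exchange this limit with a sum over infinitely many nodes. The following result says that the data are unlikely ever to make such a sum much larger than it was at the start:

\begin{thm}[Maximal inequality for posterior losses]\label{thm:max}
Let $\Pi$ be a P\'olya tree or a balanced splitting prior, and let $P_0$ be any probability measure. Then for all weights $w_s\geq0$ on the strings with $P_0(s)>0$, and all $t>0$,
\begin{equation*}
\PP\Big(\sup_{n\geq1}\sum_sw_s\ell_s(n)>t\Big)\leq\frac{C}{t}\sum_sw_s\rho_s.
\end{equation*}
The constant $C$ is absolute for P\'olya trees. For balanced priors it depends only on $\delta$, and not otherwise on the laws $\pi_s$.
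\end{thm}

Since the Freedman--Fabius theorem holds for all tail-free priors, one might expect the same of Theorem~\ref{thm:main}. But neither independence within a level nor balance can be dropped:

\begin{thm}[Inconsistency]\label{thm:incon}
\text{}
\begin{enumerate}[leftmargin=*]
\item\label{incon:1} There is a tail-free prior on densities, with mean measure $\lambda$, which is not strongly consistent at some $P_0$ with a positive continuous density on $\sspace$.
\item\label{incon:2} There is a splitting prior on densities which is not strongly consistent at its own mean measure.
\end{enumerate}
\end{thm}

Our last result shows that the canonical tree, although always consistent, is always slow. Let $P_0^k$ be the histogram of $P_0$ at depth $k$, that is, the measure with splits $v_s$ for $|s|<k$ and $\frac12$ afterwards. We write $\KL$ for Kullback--Leibler divergence.

\begin{thm}[Rate of the canonical tree]\label{thm:rate}
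Let $\Pi$ be a canonical P\'olya tree. There are $c,C>0$, depending only on $\kappa$, such that for every $P_0\ll\lambda$ and all sufficiently large $n$:
\begin{enumerate}[leftmargin=*]
\item\label{rate:1} $R_n\geq c/\log n$ for every sample of size $n$.
\item\label{rate:2} $\E R_n\leq C/\log n+C\,\KL(P_0\,\|\,P_0^k)$, where $k=\lfloor\frac12\log_2n\rfloor$.
\end{enumerate}
In particular $\E R_n$ is of exact order $1/\log n$ at every H\"older density on $[0,1]$.
\end{thm}

The results of \cite{BSW} and \cite{Walker} belong to the theory begun by Schwartz \cite{Schwartz}, which requires the prior to charge every Kullback--Leibler neighborhood of $P_0$. Closer to our method are two papers which work directly with the product form of the P\'olya tree posterior. Castillo \cite{Castillo} obtains supremum norm rates and Bernstein--von Mises theorems at smooth densities, for exponentially growing $a_m$. Corr\^ea, Stern and Stern \cite{CSS} obtain consistency in Kullback--Leibler divergence, and hence in total variation, for much more slowly growing $a_m$. We make no claim about those stronger distances. In return, Theorem~\ref{thm:main} places no condition on the density, does not depend on conjugacy, and gives a condition on the prior which is necessary as well as sufficient.

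Several tools are borrowed, and we prove them in the form that we need. Proposition~\ref{prop:chain} is a localized version of the approximate subadditivity of squared Hellinger distance (\cite{Jayram}, \cite{FHQR}). Proposition~\ref{prop:diverge} is the martingale argument behind the absolute continuity criterion of Kabanov, Liptser and Shiryaev \cite{KLS}. Inequality~(\ref{eqn:HR}) is of H\'ajek--R\'enyi type \cite{HR}. The example for Theorem~\ref{thm:incon}(\ref{incon:1}) is modeled on the counterexample in \cite{BSW}, in which the posterior is drawn to rough densities.

The paper has the following plan. In \S\ref{sec:hellinger} we relate Hellinger distance to sums along the tree. In \S\ref{sec:max} we prove Theorem~\ref{thm:max}. In \S\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:polya}. In \S\ref{sec:incon} we prove Theorem~\ref{thm:incon}, and in \S\ref{sec:rate} we prove Theorem~\ref{thm:rate}.

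\section{Hellinger distance along the tree}\label{sec:hellinger}

Since $2h^2(u,v)=(\sqrt u-\sqrt v)^2+(\sqrt{1-u}-\sqrt{1-v})^2$, the function $h$ is a metric, $h^2(\cdot,v)$ is convex, and
\begin{equation}\label{eqn:h}
\frac{(u-v)^2}{4}\leq h^2(u,v)\leq|u-v|,\hspace{10mm}h^2(u,v)\leq\frac{(u-v)^2}{2v(1-v)}.
\end{equation}
In particular
\begin{equation}\label{eqn:etasmall}
\eta_s\leq\E|V_s-\mu_s|\leq2\min(\mu_s,1-\mu_s).
\end{equation}
We write $\kl(u,v)$ for the Kullback--Leibler divergence between coins, and recall the standard bounds
\begin{equation}\label{eqn:kl}
\max\big(2(u-v)^2,\,h^2(u,v)\big)\leq\kl(u,v)\leq\frac{(u-v)^2}{v(1-v)}.
\end{equation}

We also use two standard consequences of martingale convergence. First, the sums $\sum_{|s|=m}\sqrt{P(s)Q(s)}$ converge to $1-H^2(P,Q)$. Second, for $Q$-almost every $x$, the ratios $P(x\res j)/Q(x\res j)$ converge to the density of the part of $P$ which is absolutely continuous with respect to $Q$.

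A \emph{tree} is a set $T$ of strings closed under initial segments, and $[T]$ is its set of infinite paths.

\begin{prop}[Subadditivity on a tree]\label{prop:chain}
Let $P,Q$ have splits $p_s,q_s$, and let $T$ be a tree. Then
\begin{equation*}
H^2(P,Q)\leq10\sum_{s\in T}Q(s)\,h^2(p_s,q_s)+2\,Q(\sspace\setminus[T]).
\end{equation*}
\end{prop}
\begin{proof}
Let $D$ be the sum over $T$. Draw $x$ from $Q$ and put $M_j=\sqrt{P(x\res j)/Q(x\res j)}$. Then $M_0=1$, the process $M_j^2$ is a supermartingale, and
\begin{equation}\label{eqn:drift}
\E[M_{j+1}\mid x\res j]=M_j\,\big(1-h^2(p_{x\upharpoonright j},q_{x\upharpoonright j})\big).
\end{equation}
Fix $m$, and let $\tau$ be the least $j$ such that $M_j\geq2$, or $x\res j\notin T$, or $j=m$. Summing (\ref{eqn:drift}) up to time $\tau$ gives $1-\E M_\tau\leq2D$. Since $\E M_\tau^2\leq1$, it follows that $\E(M_\tau-1)^2\leq4D$.

Suppose that $\tau<m$. If $M_\tau\geq2$, then $M_\tau\leq2(M_\tau-1)^2$. Otherwise $M_\tau<2$ and $x\notin[T]$. Hence $\E[M_\tau;\tau<m]\leq8D+2Q(\sspace\setminus[T])$, and so
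\begin{equation*}
\sum_{|s|=m}\sqrt{P(s)Q(s)}=\E M_m\geq\E[M_\tau;\tau=m]\geq1-10D-2Q(\sspace\setminus[T]).
\end{equation*}
Now let $m\rightarrow\infty$.
\end{proof}

The next proposition goes in the opposite direction:

\begin{prop}[Divergent sums and singularity]\label{prop:diverge}
Let $P$ be a random measure with independent, possibly constant, splits $U_s$. Let $Q$ be a fixed measure with splits $q_s$, and put $e_s=\E\,h^2(U_s,q_s)$. Then almost surely, $P(x\res j)/Q(x\res j)\rightarrow0$ for $Q$-almost every $x$ such that $\sum_{s\prec x}e_s=\infty$.
\end{prop}
\begin{proof}
Draw $x$ from $Q$ independently of $P$, and define $M_j$ as in the previous proof. Given $x\res j$ and the $U_s$ with $|s|<j$, the conditional mean of $M_{j+1}$ is $M_j(1-e_{x\upharpoonright j})$. Since $(1-r)\exp(r)\leq1$, the process $M_j\exp(\sum_{i<j}e_{x\upharpoonright i})$ is a non-negative supermartingale. It therefore has a finite limit, and so $M_j\rightarrow0$ where the series diverges. Now apply Fubini's Theorem.
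\end{proof}

From this we obtain the two summability facts that we need:

\begin{prop}[Absolute continuity]\label{prop:ac}
Let $\Pi$ be any splitting prior.
\begin{enumerate}[leftmargin=*]
\item\label{ac:1} If $P_0\ll\mu$, then $\sum_{s\prec x}h^2(\mu_s,v_s)<\infty$ for $P_0$-almost every $x$.
\item\label{ac:2} $\Pi$ is a prior on densities if and only if $\sum_{s\prec x}\eta_s<\infty$ for $\mu$-almost every $x$.
\end{enumerate}
\end{prop}
\begin{proof}
For (\ref{ac:1}), apply Proposition~\ref{prop:diverge} with $P=\mu$ and $Q=P_0$. The ratios converge $P_0$-almost everywhere to the reciprocal of $dP_0/d\mu$, which is positive.

For (\ref{ac:2}), let $B$ be the set on which the series diverges. Suppose first that $P\ll\mu$ almost surely. By Proposition~\ref{prop:diverge} with $Q=\mu$, the density of $P$ vanishes almost everywhere on $B$. Hence $\mu(B)=\E P(B)=0$.

Suppose conversely that $\mu(B)=0$. Let $P^{(m)}$ have splits $V_s$ for $|s|<m$ and $\mu_s$ afterwards, so that $P^{(m)}\ll\mu$ and $\E P^{(m)}=\mu$. Let $T_K$ be the tree of strings $s$ with $\sum_{t\preceq s}\eta_t\leq K$. Then $\sum_{s\in T_K}\mu(s)\eta_s\leq K$, and $\mu([T_K])\rightarrow1$ as $K\rightarrow\infty$. By Proposition~\ref{prop:chain} with $Q=P^{(m)}$, and by independence,
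\begin{equation*}
\E H^2(P,P^{(m)})\leq10\sum_{s\in T_K,\,|s|\geq m}\mu(s)\eta_s+2\mu(\sspace\setminus[T_K]).
\end{equation*}
Letting $m$ and then $K$ tend to infinity, we get $\E\|P-P^{(m)}\|\rightarrow0$. The mass of the singular part of $P$ is at most $\|P-P^{(m)}\|$ for every $m$, and so it is zero almost surely.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

We bound each $\ell_s(n)$ by processes whose form is preserved under addition, and we take the supremum over $n$ only after summing over $s$. Let $\mathcal{F}_n$ be generated by $X_1,\ldots,X_n$. Let $\mathcal{E}_n$ be generated by the empirical measure of $X_1,\ldots,X_n$ together with $X_{n+1},X_{n+2},\ldots$, so that the $\mathcal{E}_n$ decrease.

\begin{defn}\label{defn:control}
A process $(Y_n)_{n\geq1}$ is \emph{controlled by $r$} if $Y_n\leq U+M_n+Z_n$ for all $n$, where all three terms are non-negative, $\E(U+M_n+Z_n)\leq r$ for all $n$, and:
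\begin{enumerate}[leftmargin=*]
\item $U$ is a random variable which does not depend on $n$;
\item $M_n$ is a martingale with respect to $\mathcal{F}_n$;
\item $Z_n$ is $\mathcal{E}_n$-measurable and $\E[Z_n\mid\mathcal{E}_{n+1}]\leq Z_{n+1}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:control}
If $Y_n$ is controlled by $r$, then $\PP(\sup_nY_n>t)\leq9r/t$.
\end{prop}
\begin{proof}
It suffices to show that each of $U$, $\sup_nM_n$ and $\sup_nZ_n$ exceeds $t/3$ with probability at most $3r/t$. For $U$ this is Markov's inequality, and for $M_n$ it is Doob's maximal inequality. For $Z_n$, apply the maximal inequality to the non-negative supermartingale $Z_m,Z_{m-1},\ldots,Z_1$ and let $m\rightarrow\infty$.
\end{proof}

If each $\ell_s(n)$ is controlled by $C\rho_s$, then each finite sum $\sum_sw_s\ell_s(n)$ is controlled by $C\sum_sw_s\rho_s$. Theorem~\ref{thm:max} then follows from Proposition~\ref{prop:control} and monotone convergence. It remains to control a single node.

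So fix $s$ with $P_0(s)>0$, and drop the subscript from $\pi_s,v_s,\eta_s,\rho_s,\ell_s$. Write $\alpha=\mu_s$ and $d=h(\alpha,v)$, so that $\rho=\eta+d^2$. Call each observation which falls in $[s]$ a \emph{trial}, and call it a \emph{success} if it falls in $[s0]$. The trials are independent coin tosses with bias $v$. Let $k_N$ be the number of successes among the first $N$ trials, and put $S_N=k_N-Nv$. At time $n$ there have been $N=N_s$ trials, and the posterior law of $V_s$ is $\pi$ reweighted by $L_N(u)=u^{k_N}(1-u)^{N-k_N}$.

For any positive non-decreasing sequence $g(N)$, one has
\begin{equation}\label{eqn:HR}
\E\sup_{N\geq1}\frac{S_N^2}{g(N)}\leq16\,v(1-v)\sum_{N\geq1}\frac{1}{g(N)}.
\end{equation}
For, let $W_N=\sum_{j\leq N}(S_j-S_{j-1})/\sqrt{g(j)}$. Summation by parts gives $|S_N|/\sqrt{g(N)}\leq2\max_{j\leq N}|W_j|$, and Doob's $L_2$ inequality applies to the martingale $W_N$.

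We begin with Beta laws, for which we first need the size of $\eta$:

\begin{prop}[The variability of a Beta split]\label{prop:betaeta}
Let $\pi=\Beta(a,b)$ and $c=a+b$, and put $\xi=\min(\alpha,1-\alpha,1/(c+1))$. Then $\xi/32\leq\eta\leq2\xi$.
\end{prop}
\begin{proof}
By symmetry suppose that $\alpha\leq\frac12$. The variance of $V=V_s$ is $\sigma^2=\alpha(1-\alpha)/(c+1)$, and its third central moment is $2\sigma^2(1-2\alpha)/(c+2)$. The upper bound follows from (\ref{eqn:etasmall}) and the last inequality in (\ref{eqn:h}). For the lower bound, Cauchy--Schwarz gives
\begin{equation*}
\sigma^4\leq\E(\sqrt V-\sqrt\alpha)^2\cdot\E\big[(V-\alpha)^2(\sqrt V+\sqrt\alpha)^2\big].
\end{equation*}
The first factor is at most $2\eta$. Since $(\sqrt V+\sqrt\alpha)^2\leq2(V-\alpha)+4\alpha$, the second is at most $4\sigma^2(\alpha+1/(c+1))$. Hence
\begin{equation*}
\eta\geq\frac{\sigma^2}{8(\alpha+1/(c+1))}\geq\frac{1}{16}\cdot\frac{\alpha/(c+1)}{\alpha+1/(c+1)}\geq\frac{\xi}{32}.\qedhere
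\end{equation*}
\end{proof}

\begin{prop}[Control of a Beta node]\label{prop:beta}
If $\pi=\Beta(a,b)$, then $\ell(n)$ is controlled by $C\rho$ for an absolute constant $C$.
\end{prop}
\begin{proof}
Again suppose that $\alpha\leq\frac12$, and let $c,\xi$ be as above. By Proposition~\ref{prop:betaeta}, it suffices to control $\ell(n)$ by a multiple of $\xi+d^2$. We will use that
\begin{equation}\label{eqn:sqrtv}
\sqrt v\leq\sqrt\alpha+\sqrt2\,d.
\end{equation}
The posterior after $N$ trials is a Beta law with mean $\hat v_N=(a+k_N)/(c+N)$, whose parameters sum to $c+N$.

Case 1: $\alpha\leq1/(c+1)$, so that $\xi=\alpha$. Let $Z_n=N_{s0}/N_s$ if $N_s>0$, and $Z_n=0$ otherwise. Then $\hat v_N\leq\alpha+Z_n$, and by (\ref{eqn:h}),
\begin{equation*}
\ell(n)\leq\E_n|V_s-v|\leq\alpha+v+Z_n.
\end{equation*}
Here $\E Z_n\leq v$, and $v\leq2\alpha+4d^2$ by (\ref{eqn:sqrtv}). It remains to check that $\E[Z_n\mid\mathcal{E}_{n+1}]\leq Z_{n+1}$. Given $\mathcal{E}_{n+1}$, the sample of size $n$ arises from that of size $n+1$ by deleting a uniformly chosen point. If this point is outside $[s]$, then $Z_n=Z_{n+1}$. If it is the only point in $[s]$, then $Z_n=0$. If it is one of at least two points in $[s]$, then it is uniform among them, and its deletion leaves the expected proportion of successes unchanged.

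Case 2: $\alpha>1/(c+1)$, so that $\xi=1/(c+1)$ and $c>1$ and $c\alpha>\frac12$. Put
\begin{equation*}
\bar v_N=\frac{a+Nv}{c+N},\hspace{10mm}g(N)=(a+Nv)(b+N(1-v)).
\end{equation*}
We pass from $V_s$ to $v$ by way of $\hat v_N$ and $\bar v_N$. For the first two steps we use the last inequality in (\ref{eqn:h}). For the third we use convexity, since $\bar v_N$ is an average of $\alpha$ and $v$. This gives the following, which holds for all $a,b>0$:
\begin{equation}\label{eqn:three}
\ell(n)\leq3\Big(\frac{1}{2(c+N+1)}+\frac{S_N^2}{2g(N)}+\frac{c}{c+N}\,d^2\Big).
\end{equation}
The first term in the bracket is at most $\xi$ and the last is at most $d^2$. So it suffices to bound the mean of $U=\sup_NS_N^2/g(N)$. By Cauchy--Schwarz, $g(N)\geq(\sqrt{ab}+N\sqrt{v(1-v)})^2$. Comparing the sum in (\ref{eqn:HR}) with an integral, and using $ab\geq c^2\alpha/2$ and (\ref{eqn:sqrtv}), we get
\begin{equation*}
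\frac{\E U}{16}\leq\sqrt{\frac{v(1-v)}{ab}}\leq\frac{\sqrt2}{c}+\frac{2d}{c\sqrt\alpha}\leq\frac{\sqrt2}{c}+d^2+\frac{1}{c^2\alpha}\leq d^2+7\xi.\qedhere
\end{equation*}
\end{proof}

For a general law there is no formula for the posterior. The idea is instead that a value $u$ far from $v$ can gain posterior weight only during an initial stretch of trials, and that during this stretch its weight is bounded by a martingale.

\begin{prop}[Control of a balanced node]\label{prop:balanced}
If $\delta\leq\alpha\leq1-\delta$, then $\ell(n)$ is controlled by $C\rho$, where $C$ depends only on $\delta$.
\end{prop}
\begin{proof}
Let $\sigma^2=\int(u-v)^2\,\pi(du)$, which is positive since $\pi$ has full support. By (\ref{eqn:h}) and the triangle inequality, $\sigma^2\leq8\rho$. So it suffices to control $\ell(n)$ by a multiple of $\sigma^2$. As $\ell(n)\leq1$, we may suppose that $\sigma\leq\delta/6$.

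Let $J=[v-2\sigma,v+2\sigma]$. By Chebyshev's inequality $\pi(J)\geq\frac34$. Since $|v-\alpha|\leq\sigma$, every $w$ in $J$ lies in $[\delta/2,1-\delta/2]$, and so $w(1-w)\geq\delta/4$. In particular, (\ref{eqn:h}) gives $\ell(n)\leq2A_N/\delta$, where
\begin{equation*}
A_N=\frac{\int(u-v)^2L_N(u)\,\pi(du)}{\int L_N(w)\,\pi(dw)}.
\end{equation*}

Put $\gamma=\sqrt\delta/6$, so that $\gamma\leq\frac18$. Define the following random variable, with the convention that the supremum of the empty set is zero:
\begin{equation*}
D=\sup\big\{|S_N|/N:\;N\geq1,\;|S_N|\geq\gamma/\sigma\big\}.
\end{equation*}
If $D>t$, then $|S_N|\geq\frac12(Nt+\gamma/\sigma)$ for some $N$. By Hoeffding's lemma, the processes $\exp(\pm4tS_N-2Nt^2)$ are supermartingales. So the maximal inequality gives $\PP(D>t)\leq2\exp(-2\gamma t/\sigma)$, and hence $\E D^2\leq\sigma^2/\gamma^2$.

We divide the integral in the numerator of $A_N$ into three parts, according to the value of $\Delta=|u-v|$.
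\begin{itemize}[leftmargin=*]
\item First, consider the $u$ with $\gamma\Delta\leq\max(\sigma,D)$. These contribute at most $(\sigma^2+D^2)/\gamma^2$ to $A_N$.

\item Second, consider the $u$ with $\gamma\Delta>\max(\sigma,D)$ and $N\sigma\Delta>1$. Then $|S_N|/N\leq\gamma\Delta$. For otherwise $|S_N|>\gamma/\sigma$, and so $|S_N|/N\leq D<\gamma\Delta$, a contradiction. Hence the frequency $f=k_N/N$ satisfies $|f-u|\geq(1-\gamma)\Delta$, while $|f-w|\leq3\gamma\Delta$ for all $w$ in $J$. By (\ref{eqn:kl}),
\begin{equation*}
\kl(f,u)\geq2(1-\gamma)^2\Delta^2\geq\Delta^2=\frac{36\gamma^2\Delta^2}{\delta}\geq\kl(f,w).
\end{equation*}
This says that $L_N(u)\leq L_N(w)$ for all $w$ in $J$. So these $u$ contribute at most $\sigma^2/\pi(J)\leq\frac43\sigma^2$.

\item Third, consider the $u$ with $\gamma\Delta>\max(\sigma,D)$ and $N\sigma\Delta\leq1$. For any $u$ in $[0,1]$ and $w$ in $J$, the likelihood ratio of $u$ to $w$ for a single trial has mean
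\begin{equation*}
G(u,w)=\frac{vu}{w}+\frac{(1-v)(1-u)}{1-w}=1+\frac{(u-w)(v-w)}{w(1-w)},
\end{equation*}
which is positive. So $W_N(u,w)=G(u,w)^{-N}L_N(u)/L_N(w)$ is a non-negative martingale with mean one. For the $u$ under consideration $|u-w|\leq2\Delta$, so that $G(u,w)\leq1+16\sigma\Delta/\delta$ and $G(u,w)^N\leq e^{16/\delta}$. Further, by Cauchy--Schwarz and $\pi(J)^2\geq\frac12$,
\begin{equation*}
\frac{1}{\int L_N(w)\,\pi(dw)}\leq2\int_J\frac{\pi(dw)}{L_N(w)}.
\end{equation*}
Hence these $u$ contribute at most
\begin{equation*}
M=2e^{16/\delta}\int_0^1\int_J(u-v)^2\,W_N(u,w)\,\pi(dw)\,\pi(du).
\end{equation*}
\end{itemize}
Now take $N=N_s$ and let $n$ vary. Then $W_N(u,w)$ is a product of independent factors of mean one, one for each of $X_1,\ldots,X_n$, the factor being $1$ for observations outside $[s]$. So $M$ becomes a non-negative $\mathcal{F}_n$-martingale, with mean at most $2e^{16/\delta}\sigma^2$. The first two bounds do not depend on $n$, and their means are at most a multiple of $\sigma^2$ which depends only on $\delta$.
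\end{proof}

Propositions~\ref{prop:beta} and~\ref{prop:balanced} complete the proof of Theorem~\ref{thm:max}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first recall the classical consistency of the posterior for a single coin:

\begin{prop}\label{prop:termwise}
For any splitting prior and any $s$ with $P_0(s)>0$, one has $\ell_s(n)\rightarrow0$ almost surely.
\end{prop}
\begin{proof}
We use the notation of \S\ref{sec:max}. Given $\epsilon>0$, choose a non-degenerate compact interval $J\subseteq(0,1)$ on which $\kl(v,\cdot)<\epsilon^2/4$. Then $\pi(J)>0$. Almost surely $N\rightarrow\infty$ and $k_N/N\rightarrow v$. So eventually $\kl(k_N/N,w)\leq\epsilon^2/4$ for all $w$ in $J$, while $\kl(k_N/N,u)\geq\epsilon^2/2$ whenever $|u-v|\geq\epsilon$. From then on, the posterior probability that $|V_s-v|\geq\epsilon$ is at most $e^{-N\epsilon^2/4}/\pi(J)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}:

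\begin{proof}
Conditions (\ref{main:1}) and (\ref{main:2}) are equivalent by Proposition~\ref{prop:ac}(\ref{ac:2}), and (\ref{main:3}) trivially implies (\ref{main:4}).

Suppose (\ref{main:2}), and let $P_0\ll\mu$. By (\ref{main:2}) and Proposition~\ref{prop:ac}(\ref{ac:1}), the series $\sum_{s\prec x}\rho_s$ converges for $P_0$-almost every $x$. Let $T_K$ be the tree of strings $s$ with $P_0(s)>0$ and $\sum_{t\preceq s}\rho_t\leq K$. Then $P_0([T_K])\rightarrow1$ as $K\rightarrow\infty$, and
\begin{equation}\label{eqn:summable}
\sum_{s\in T_K}P_0(s)\rho_s=\int\sum_{s\prec x,\;s\in T_K}\rho_s\;P_0(dx)\leq K.
\end{equation}
Apply Proposition~\ref{prop:chain} with $Q=P_0$ and take posterior expectations. This gives
\begin{equation}\label{eqn:risk}
R_n\leq10\sum_{s\in T_K}P_0(s)\ell_s(n)+2P_0(\sspace\setminus[T_K]).
\end{equation}
For any $m$, the finitely many terms with $|s|<m$ tend to zero almost surely, by Proposition~\ref{prop:termwise}. Applying Theorem~\ref{thm:max} to the remaining terms, we have for all $t>0$:
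\begin{equation*}
\PP\Big(\limsup_n\sum_{s\in T_K}P_0(s)\ell_s(n)>t\Big)\leq\frac Ct\sum_{s\in T_K,\;|s|\geq m}P_0(s)\rho_s.
\end{equation*}
By (\ref{eqn:summable}) the right side tends to zero as $m\rightarrow\infty$. Hence the sum in (\ref{eqn:risk}) tends to zero almost surely, for each integer $K$. Letting $K\rightarrow\infty$ gives $R_n\rightarrow0$ almost surely. This proves (\ref{main:3}).

Next suppose that (\ref{main:2}) fails, so that the set $B$ on which $\sum_{s\prec x}\eta_s$ diverges has $\mu(B)>0$. If $x$ is an atom of $\mu$, then $\sum_{s\prec x}\min(\mu_s,1-\mu_s)<\infty$, and so $x\notin B$ by (\ref{eqn:etasmall}). Hence $B^{\prime}=B\setminus\{X_1,\ldots,X_n\}$ has the same measure as $B$. Along any $x$ in $B^{\prime}$, all but finitely many splits have the same law under $\Pi_n$ as under $\Pi$. By Proposition~\ref{prop:diverge}, applied to $\Pi_n$ with $Q=\mu$, the absolutely continuous part of $P$ gives no mass to $B^{\prime}$. So $\|P-\mu\|\geq\mu(B)$ with posterior probability one, for every sample. Thus (\ref{main:4}) fails.

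Finally, suppose (\ref{main:1}), and let $P_0$ be atomless with $P_0(A)>0$ for some $\mu$-null set $A$. Under $\Pi$, the event $P(s)>0$ has positive probability and is independent of the splits at $s$ and its extensions. So these splits almost surely define a measure on $[s]$ which is absolutely continuous with respect to $\mu$. If $[s]$ contains no observation, then they have the same law under $\Pi_n$. The complement of the sample is a countable union of such sets $[s]$. Hence, with posterior probability one, $P$ gives no mass to $A\setminus\{X_1,\ldots,X_n\}$, and so $\|P-P_0\|\geq P_0(A)$.
\end{proof}

Corollary~\ref{cor:polya} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:betaeta}.

\section{Inconsistent tail-free priors}\label{sec:incon}

In this section we prove Theorem~\ref{thm:incon}. Both examples rest on the following inequality, which holds for every $m$:
\begin{equation}\label{eqn:level}
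\sum_{|s|=m}P_0(s)\,|V_s-v_s|\leq\|P-P_0\|.
\end{equation}
To see it, sum the absolute values in the identity
\begin{equation*}
P_0(s)(V_s-v_s)=(1-V_s)\big(P(s0)-P_0(s0)\big)-V_s\big(P(s1)-P_0(s1)\big).
\end{equation*}

In the first example, the posterior can detect a small bias shared by a whole level only by making that level rough.

\begin{proof}[Proof of Theorem~\ref{thm:incon}(\ref{incon:1})]
Let $\theta_m=(m+3)^{-2}$. Let $I_0,I_1,\ldots$ be independent, with $I_m$ taking the values $1,-1,0$ with probabilities $\theta_m,\theta_m,1-2\theta_m$. If $I_m=0$, put $V_s=\frac12$ for all $s$ of length $m$. Otherwise draw these $V_s$ independently from the density $1+6I_m\theta_m(2u-1)$ on $[0,1]$. This density is positive, is less than $2$, and has mean $\frac12+I_m\theta_m$. The resulting prior is tail-free with mean measure $\lambda$. Almost surely only finitely many $I_m$ are non-zero, so it is a prior on densities.

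Let $P_0$ have splits $v_s=\frac12+\theta_{|s|}$. Its density is a uniformly convergent product of factors $1\pm2\theta_m$, and so is positive and continuous. In particular $P_0(s)\leq C2^{-|s|}$.

Given $n$, let $m=\lceil4\log_2n\rceil$ and $\theta=\theta_m$, so that $\theta$ is of order $(\log n)^{-2}$. Let $f$ be the proportion of $X_1,\ldots,X_n$ whose first $m$ digits are followed by $0$. Two of the $n$ observations share their first $m$ digits with probability at most $Cn^{-2}$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely for all large $n$ no two of them do so, and also $|f-\frac12-\theta|\leq n^{-1/3}$.

For such $n$, each split at level $m$ is used at most once. So the logarithm of the Bayes factor of $I_m=1$ against $I_m=0$ is
\begin{equation*}
n\big(\kl(f,\tfrac12)-\kl(f,\tfrac12+\theta)\big)\geq n\big(2(\theta-n^{-1/3})^2-5n^{-2/3}\big),
\end{equation*}
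by (\ref{eqn:kl}). This is eventually at least $n\theta^2$. Since $\theta e^{n\theta^2}\rightarrow\infty$, we get $\Pi_n(I_m\neq0)\rightarrow1$.

Given $I_m=\pm1$, each $V_s$ at level $m$ whose cell contains no observation has a posterior density bounded by $2$. So the conditional mean of $|V_s-v_s|$ is at least $\frac18$. These cells have total $P_0$-measure at least $1-Cn^{-3}$. By (\ref{eqn:level}), almost surely $\liminf_n\E_n\|P-P_0\|\geq\frac18$.
\end{proof}

In the second example, a single rare digit moves the posterior a long way.

\begin{proof}[Proof of Theorem~\ref{thm:incon}(\ref{incon:2})]
Let $m=|s|$. If $m$ is zero or odd, let $\pi_s=\Beta((m+1)^2,(m+1)^2)$. If $m\geq2$ is even, put $\epsilon=2^{-m}$ and $\epsilon^{\prime}=\epsilon\,2^{-4^m}$. Let $\pi_s$ give mass $1-2\epsilon$ to the point $0$ and mass $2\epsilon-\epsilon^{\prime}$ to the point $\frac12$, and spread the remaining mass $\epsilon^{\prime}$ uniformly over $[0,1]$. Its mean is $\epsilon$. By (\ref{eqn:etasmall}) and Proposition~\ref{prop:betaeta}, the $\eta_s$ are summable along every path. So this is a prior on densities, by Proposition~\ref{prop:ac}(\ref{ac:2}).

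Let $P_0=\mu$, let $m\geq2$ be even, and let $n=4^m$. Consider the strings $s$ of length $m$ which take the digit $1$ at every earlier even level $j\geq2$. They have total measure at least $\frac23$, and each has $\mu(s)\geq2^{-m}$, so that $\mu(s0)\geq1/n$. Hence, with probability at least $1-1/e$, some observation falls in $[s0]$.

When this happens, the point $0$ has likelihood zero at $s$. The unnormalized posterior weight of the point $\frac12$ is at least $\epsilon2^{-n}=\epsilon^{\prime}$, and that of the uniform part is at most $\epsilon^{\prime}$. So $\Pi_n(V_s=\frac12)\geq\frac12$. Since $|\frac12-\mu_s|\geq\frac14$, inequality (\ref{eqn:level}) gives
\begin{equation*}
\E\,\E_n\|P-\mu\|\geq\frac23\Big(1-\frac1e\Big)\frac18>\frac1{20}.
\end{equation*}
As this holds for infinitely many $n$, consistency fails even in probability.
\end{proof}

\section{The rate of the canonical P\'olya tree}\label{sec:rate}

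It remains to prove Theorem~\ref{thm:rate}. Write $\eta_m$ for the common value of $\eta_s$ on strings of length $m-1$. By Proposition~\ref{prop:betaeta} it is of order $m^{-2}$. All constants below depend only on $\kappa$.

\begin{proof}
For (\ref{rate:1}), let $k=\lceil2\log_2n\rceil$, and let $E$ be the set of strings of length $k$ whose cells contain no observation. The other cells have total $\lambda$-measure at most $1/n$. Since $P_0\ll\lambda$, for large $n$ we have $\sum_{s\in E}P_0(s)\geq\frac12$, whatever the sample.

For $s$ of length $k$ with $P_0(s)>0$, let $A_s$ be one minus the squared Hellinger distance between the conditional measures of $P$ and $P_0$ on $[s]$. Put $H_k^2=1-\sum_{|s|=k}\sqrt{P(s)P_0(s)}$. Then
\begin{equation*}
H^2(P,P_0)=H_k^2+\sum_{|s|=k}\sqrt{P(s)P_0(s)}\,(1-A_s).
\end{equation*}
If $s$ is in $E$, the splits at $s$ and its extensions keep their prior laws, and are independent of the splits at levels below $k$. For $V$ with law $\Beta(a_m,a_m)$ and any $v$, symmetry gives
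\begin{equation*}
\E\big[\sqrt{Vv}+\sqrt{(1-V)(1-v)}\big]=(\sqrt v+\sqrt{1-v})\,\E\sqrt V\leq\sqrt2\,\E\sqrt V=1-\eta_m.
\end{equation*}
By induction on the depth, $\E_nA_s\leq\prod_{m>k}(1-\eta_m)$. Write this product as $1-\beta$, so that $\beta$ is of order $1/k$. Since $2\sqrt{pq}\geq q-(\sqrt p-\sqrt q)^2$, we have $\sum_{s\in E}\sqrt{P(s)P_0(s)}\geq\frac14-H_k^2$. Therefore
\begin{equation*}
R_n\geq\E_n\big[H_k^2+\beta(\tfrac14-H_k^2)\big]\geq\beta/4,
\end{equation*}
which proves (\ref{rate:1}).

For (\ref{rate:2}), let $|s|=m-1$ and $P_0(s)>0$. We use (\ref{eqn:three}), in which now $c=2\kappa m^2$ and $d=h(\frac12,v_s)$. By concavity of $u(1-u)$, we have
\begin{equation*}
g(N)=(c+N)^2\,\bar v_N(1-\bar v_N)\geq(c+N)\,Nv(1-v).
\end{equation*}
Since $S_N$ has variance $Nv(1-v)$, it follows that
\begin{equation*}
\E[\ell_s(n)\mid N_s]\leq\frac{3(1+cd^2)}{c+N_s}.
\end{equation*}
As $N_s$ is binomial, $\E[1/(1+N_s)]\leq1/(nP_0(s))$. So we have the two bounds
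\begin{equation*}
P_0(s)\,\E\ell_s(n)\leq\frac{Cm^2}{n},\hspace{10mm}\E\ell_s(n)\leq\frac{C}{m^2}+3\kl(v_s,\tfrac12).
\end{equation*}
Apply Proposition~\ref{prop:chain} with $Q=P_0$ to the tree of all $s$ with $P_0(s)>0$. Use the first bound for $|s|<k$ and the second for $|s|\geq k$. This gives
\begin{equation*}
\E R_n\leq\frac{Ck^22^k}{n}+\frac Ck+30\sum_{|s|\geq k}P_0(s)\kl(v_s,\tfrac12).
\end{equation*}
By the chain rule, the last sum is $\KL(P_0\,\|\,P_0^k)$. Taking $k=\lfloor\frac12\log_2n\rfloor$ proves (\ref{rate:2}).

Finally, suppose that $P_0$ has a density $p$ on $[0,1]$ with $|p(x)-p(y)|\leq L|x-y|^\zeta$, and let $p_k$ be the density of $P_0^k$. Then, integrating over the cells on which $p_k>0$,
\begin{equation*}
\KL(P_0\,\|\,P_0^k)\leq\int\frac{(p-p_k)^2}{p_k}\,d\lambda\leq L2^{-\zeta k}\int\frac{|p-p_k|}{p_k}\,d\lambda\leq2L\,2^{-\zeta k}.
\end{equation*}
For our choice of $k$ this is $O(n^{-\zeta/2})$, and so $\E R_n$ is of exact order $1/\log n$.
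\end{proof}

\end{document}
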